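\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\title{Strong Heat Kernel Asymptotics\\ up to and across the Cut Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

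\maketitle

\begin{abstract}
We determine how close to the cut locus the strong short time expansion of the heat kernel of a Laplace type operator remains valid. Suppose that the minimizing geodesic between two points can be prolonged by the fraction $\rho$ before it reaches a cut point and by the fraction $\sigma$ before it reaches a conjugate point. We bound the relative remainder of the expansion, with all derivatives, by a power of $t/\sigma^2$ plus a term that decays exponentially in $\rho\sigma/t$, and we show that both scales are optimal. In particular, the expansion holds uniformly at distances much larger than $\sqrt{t}$ from the cut locus. By summing over nearly minimizing geodesics, we continue it across the cut locus, to all pairs of points that are not joined by a conjugate minimizer. The results hold for every heat kernel on a complete manifold, without assumptions on curvature, symmetry or growth.
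\end{abstract}

\section{Introduction and Main Results}

Consider a Laplace type operator $L$ on a vector bundle $\V$ over a connected Riemannian manifold $M$ of dimension $n$, with heat kernel $p_t(x,y)$. Write
\begin{equation*}
  \e_t(x,y) = (4\pi t)^{-n/2} e^{-d(x,y)^2/4t},
\end{equation*}
and let $M \bowtie M$ be the set of pairs $(x,y)$ such that $y$ is not in the cut locus of $x$. For closed $M$, Ludewig \cite[Thm.~1.1]{Lud} proved the strong short time asymptotics
\begin{equation} \label{Known}
  \left| \frac{\partial^k}{\partial t^k}\nabla_x^l \nabla_y^m\left\{\frac{p_t(x, y)}{\e_t(x, y)} - \sum_{j=0}^\nu t^j \frac{\Phi_j(x, y)}{j!}\right\}\right| \leq C t^{\nu + 1-k}, \qquad 0 < t \leq T,
\end{equation}
uniformly on compact subsets of $M \bowtie M$. Here the $\Phi_j$ are the usual heat coefficients, and norms and derivatives refer to an auxiliary metric and metric connection on $\V$. He extended \eqref{Known} to complete manifolds under an exponential $L^2$ bound on the wave propagator. The constant $C$ degenerates as $(x,y)$ approaches the cut locus, and \eqref{Known} does not say how. In this paper, we prove an estimate that holds all the way to the cut locus, with optimal scales, and we remove the global assumptions.

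By a {\em heat kernel} of $L$, we mean any smooth section $p_t(x,y)$ of $\V \boxtimes \V^*$ over $(0,\infty)\times M \times M$ such that
\begin{equation*}
  (\partial_t + L_x)p_t = 0, \qquad (\partial_t + L_y^\top)p_t = 0, \qquad p_t \longrightarrow \delta \quad (t \to 0).
\end{equation*}
Here $L^\top$ is the formal transpose, $\delta$ is the kernel of the identity, and the limit is taken in the distributions on $M\times M$. Neither a growth condition nor the semigroup property is required. Let $d(x,\infty)$ be the supremum of the radii of compact balls about $x$. We call $(x,y)$ {\em admissible} if $d(x,y) < d(x,\infty) + d(y,\infty)$. On a complete manifold, every pair is admissible.

Geodesics are parametrized on $[0,1]$. For a geodesic $\gamma$ and an admissible pair $(x,y)$, set
\begin{align*}
  \sigma(\gamma) &:= \sup\bigl\{ r \in [0,1] \mid \gamma \text{ extends to } [0,1+r] \text{ with no point conjugate to } \gamma(0)\bigr\},\\
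  \rho(x,y) &:= \sup\bigl\{ r \in [0,1] \mid \text{a geodesic from $x$ to $y$ extends to a minimizer on } [0,1+r]\bigr\},
\end{align*}
with $\sup\emptyset = 0$. Then $M \bowtie M = \{\rho > 0\}$; for incomplete $M$, we take this as the definition. On this set, we write $\sigma(x,y) := \sigma(\gamma)$ for the unique minimizer $\gamma$, so that $0 < \rho \leq \sigma \leq 1$.

\begin{theorem}[Strong Asymptotics up to the Cut Locus] \label{ThmUpTo}
Let $p_t$ be a heat kernel of a Laplace type operator over a Riemannian manifold $M$, and let $K$ be a compact set of admissible pairs (for example $K = M\times M$, if $M$ is closed). There exists $c>0$ such that for all $T>0$ and $\nu,k,l,m \in \N_0$, there is a constant $C$ with
\begin{equation} \label{MainEstimate}
\begin{aligned}
  &\left| \frac{\partial^k}{\partial t^k}\nabla_x^l \nabla_y^m\left\{\frac{p_t(x, y)}{\e_t(x, y)} - \sum_{j=0}^\nu t^j \frac{\Phi_j(x, y)}{j!}\right\}\right| \\
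  &\qquad\leq C\, \frac{|\Phi_0(x,y)|}{t^k} \left[ \frac{1}{\sigma^{3(l+m)/2}}\Bigl(\frac{t}{\sigma^2}\Bigr)^{\nu+1} + \frac{1}{(\rho\sqrt{\sigma})^{l+m}} \Bigl(\frac{t}{\rho^2}\Bigr)^{\frac{n-1}{2}} e^{-c\rho\sigma/t}\right]
\end{aligned}
\end{equation}
for all $(x,y) \in K \cap (M\bowtie M)$ and all $0<t\leq T$. Here $\rho = \rho(x,y)$ and $\sigma = \sigma(x,y)$.
\end{theorem}

\begin{corollary} \label{CorOneScale}
For $0 < t \leq \rho^2$, the left hand side of \eqref{MainEstimate} is at most
\begin{equation*}
  C\,|\Phi_0(x,y)|\, t^{-k} \rho^{-3(l+m)/2} \bigl(t/\rho^{2}\bigr)^{\nu+1}.
\end{equation*}
\end{corollary}

On compact subsets of $M\bowtie M$, the function $\rho$ is bounded below, and one recovers \eqref{Known}. If $M$ is complete and $\rho<1$, then the distance from $y$ to the cut locus of $x$ is at most $\rho\, d(x,y)$. So by Corollary~\ref{CorOneScale}, the full expansion holds uniformly outside any layer about the cut locus that is much thicker than $\sqrt{t}$. Thm.~\ref{ThmUpTo} says more: up to a logarithmic factor, $t \ll \rho\sigma$ suffices.

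\medskip

Off-diagonal expansions go back to Molchanov \cite{Mol}, Kannai \cite{Kan} and Ben Arous \cite{BA}. At a fixed pair of cut points, the asymptotics have been studied in \cite{Mol, Nee, BBN, IT, Lud}, among others. The closest uniform results that we know are due to Neel and Sacchelli \cite{NS1}. They treat scalar diffusions, also on incomplete and sub-Riemannian manifolds. They prove the expansion, with derivatives in $y$, on compact sets that avoid the cut locus, and a uniform version of Molchanov's Laplace integral on compact sets that meet it. On a general closed manifold, the known bounds that are uniform near the cut locus, $c \leq p_t/\e_t \leq Ct^{-(n-1)/2}$ for the Laplace-Beltrami operator, do not depend on the position of the pair \cite[Thm.~5.3.4]{Hsu02}; see \cite{CNO} for a recent application. Finer uniform results exist for explicit models, such as compact symmetric spaces of rank one \cite{NSS} and the Grushin operator \cite{CLTY}. We are not aware of an earlier general estimate of the remainder in terms of the distance to the cut locus. The admissibility condition is due to Hsu \cite{Hsu90}.

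\medskip

For $t \gtrsim \rho\sigma$, other geodesics may contribute. Let $\gamma$ be a geodesic from $x$ to $y$ of length $\ell(\gamma)$, and set
\begin{equation*}
  \eps(\gamma) := \tfrac14\bigl(\ell(\gamma)^2 - d(x,y)^2\bigr), \qquad \e_t(\gamma) := (4\pi t)^{-n/2} e^{-\ell(\gamma)^2/4t}.
\end{equation*}
If $\sigma(\gamma)>0$, the transport equations along $\gamma$ define heat coefficients $\Phi_j(\gamma)$. Moreover, $\gamma$ then moves smoothly with its endpoints, so that $\e_t(\gamma)$ and $\Phi_j(\gamma)$ can be differentiated in $x$ and $y$. Put
\begin{equation*}
  \kappa(x,y) := \inf\bigl\{ \max\{\sigma(\gamma)^2, \eps(\gamma)\} \mid \gamma \text{ is a geodesic from $x$ to $y$}\bigr\}.
\end{equation*}
This function is bounded below on every compact set of admissible pairs that are not conjugate along any minimizer.

\begin{theorem}[Strong Asymptotics across the Cut Locus] \label{ThmAcross}
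In the setting of Thm.~\ref{ThmUpTo}, there exist $s_0, c>0$, and for all $\nu,k,l,m\in\N_0$ a constant $C$, with the following property. If $(x,y) \in K$ and $0 < t \leq s \leq \min\{s_0, \kappa(x,y)\}$, then the set $G_s$ of geodesics from $x$ to $y$ with $\eps(\gamma) < s$ is finite, and
\begin{equation*}
\begin{aligned}
  &\left| \frac{\partial^k}{\partial t^k}\nabla_x^l \nabla_y^m\left\{ p_t(x,y) - \sum_{\gamma \in G_s} \e_t(\gamma)\sum_{j=0}^\nu t^j \frac{\Phi_j(\gamma)}{j!}\right\}\right| \\
  &\qquad\leq \frac{C}{t^{2k+l+m}} \left[ \sum_{\gamma\in G_s} \e_t(\gamma)\,|\Phi_0(\gamma)| \Bigl(\frac{t}{\sigma(\gamma)^2}\Bigr)^{\nu+1} + \e_t(x,y)\, t^{-\frac{n-1}{2}} e^{-cs/t}\right].
\end{aligned}
\end{equation*}
\end{theorem}

The pairs with a conjugate minimizer have to be excluded. At such a pair, the heat kernel of the Laplace-Beltrami operator satisfies $p_t/\e_t \geq ct^{-1/4}$ \cite{BBN}, so it has no expansion of this form.

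\medskip

Our scales are attained at the simplest conjugate cut points. The {\em hinged energy} of a pair $w = (x,y)$, and its normalized version, are
\begin{equation} \label{Hinged}
  H_w(z) := \tfrac12\bigl(d(x,z)^2 + d(z,y)^2\bigr), \qquad h_w(z) := H_w(z) - \tfrac14 d(x,y)^2.
\end{equation}
We call $w$ a {\em cusp} if there is only one minimizer from $x$ to $y$, and if $h_w = \zeta_1^4 + \zeta_2^2 + \dots + \zeta_n^2$ in suitable coordinates about its midpoint. Cusps exist in all dimensions $n\geq2$ (Example~\ref{ExCusp}). They occur, for instance, on oblate ellipsoids of revolution \cite{BJ}.

\begin{theorem}[Optimality] \label{ThmOptimal}
Let $(x_0,y_0)$ be a cusp in a complete manifold $M$, and let $p_t$ be a heat kernel of any Laplace type operator over $M$. Consider sequences $y_i \to y_0$ with $(x_0,y_i) \in M\bowtie M$, and write $\rho_i$, $\sigma_i$ for the values of $\rho$, $\sigma$ at $(x_0,y_i)$.
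\begin{enumerate}[(a)]
\item For all $j, m \in \N_0$, there is such a sequence, with $c\sigma_i \leq \rho_i \leq \sigma_i \to 0$, along which
\begin{equation*}
  |\nabla_y^m \Phi_j(x_0,y_i)| \geq c\, |\Phi_0(x_0,y_i)|\, \sigma_i^{-2j-3m/2}.
\end{equation*}
\item For every such sequence and all positive $t_i \to 0$, we have
\begin{equation*}
  \sup_{0<t\leq t_i} \left| \Phi_0(x_0,y_i)^{-1}\frac{p_t(x_0,y_i)}{\e_t(x_0,y_i)} - \id \right| \longrightarrow 0 \qquad \Longleftrightarrow \qquad \frac{t_i}{\rho_i\sigma_i} \longrightarrow 0.
\end{equation*}
\end{enumerate}
\end{theorem}

Divide \eqref{MainEstimate} by $t^{\nu+1}$ and let $t\to 0$. Then (a) shows that, for every $\nu$ and every number of derivatives, the powers of $\sigma$ in \eqref{MainEstimate} and of $\rho$ in Corollary~\ref{CorOneScale} cannot be improved. Part (b) shows that $\rho\sigma$ is the correct scale in the second term. The power $(n-1)/2$ is optimal too (Example~\ref{ExPower}). All this refers to the class of all manifolds, and particular manifolds may admit better estimates. We do not claim that the factor $(\rho\sqrt\sigma)^{-l-m}$ is optimal.

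\medskip

The proofs start from Molchanov's integral over midpoints, whose phase is $h_w$. The Hessian of this phase at its minimum has an eigenvalue of size $\sigma$. For a general phase of this kind, Laplace's method gives a series in $t/\sigma^3$. However, $h_w$ is non-negative, which controls its cubic term and leads to $t/\sigma^2$. Rescalings of non-negative functions of this type are familiar from the work of Fefferman and Phong \cite{FP}. The scale $\rho\sigma$ comes from combining this with a global quadratic lower bound for $h_w$.

In Section~\ref{SecReduction}, we reduce everything to closed manifolds. Section~\ref{SecHinged} contains the geometric estimates. Thm.~\ref{ThmUpTo}, Thm.~\ref{ThmAcross} and Thm.~\ref{ThmOptimal} are proved in Sections~\ref{SecUpTo}, \ref{SecAcross} and \ref{SecOptimal}, respectively. An appendix supplies the uniform version of Laplace's method that we use.

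\section{Reduction to Closed Manifolds} \label{SecReduction}

Throughout, $c$ and $C$ denote positive constants that do not depend on $t\in(0,T]$, on the points or on the geodesics involved, and $A \asymp B$ means $cB \leq A \leq CB$. We write $\nabla^N$ for any $\nabla_x^l\nabla_y^m$ with $l+m=N$.

On a closed manifold, the heat kernel is unique. We take \eqref{Known} as known in this case, and use it in the following form.

\begin{theorem}[{\cite[Thm.~1.1]{Lud}}] \label{ThmInput}
If $M$ is closed, then $p_t/\e_t$ extends smoothly to $[0,\infty)\times (M\bowtie M)$, and its $j$-th derivative in $t$ at $t=0$ is $\Phi_j$.
\end{theorem}

The transport equations for the $\Phi_j$ \cite[Section~2.5]{BGV} can be solved along every geodesic $\gamma$ with $\sigma(\gamma)>0$. Their solutions depend only on the germs of the metric and of $L$ along $\gamma$. The coefficient $\Phi_0$ is a parallel transport, divided by the square root of the Jacobian of the exponential map. In particular, it is invertible.

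We also need a rough Gaussian bound without any symmetry assumption. It follows from Davies' method of exponential weights \cite{Dav}.

\begin{lemma} \label{LemGauss}
If $M$ is closed and $\eta>0$, then $|\partial_t^k \nabla^N p_t(x,y)| \leq C e^{-(d(x,y)^2-\eta)/4t}$ on $(0,T]\times M\times M$.
\end{lemma}

\begin{proof}
Write $L = \nabla^*\nabla + P$ with $P$ of first order. Let $u$ solve the heat equation, let $\psi$ be a Lipschitz function with $|d\psi|\leq\alpha$, and put $v = e^\psi u$. Then
\begin{equation*}
  \tfrac12 \partial_t\|v\|^2 \leq -\|\nabla v\|^2 + \alpha^2\|v\|^2 + C\bigl(\|\nabla v\| + (1+\alpha)\|v\|\bigr)\|v\| \leq (\alpha^2 + C\alpha + C)\|v\|^2 .
\end{equation*}
Let $A$, $B$ be coordinate balls at distance $D$. Taking $\psi = \alpha\, d(\cdot,B)$ and $\alpha = D/2t$, we get $\|1_A e^{-tL}1_B\| \leq Ce^{-D^2/4t}$.

Let $f_t$ be $p_t$ multiplied by cutoff functions supported in $A$ and $B$, viewed in coordinates. Plane waves on $\R^n\times\R^n$ are tensor products, so the Fourier transform satisfies $|\hat f_t(\xi)| \leq Ce^{-D^2/4t}$. By the parametrix construction \cite[Thm.~2.30]{BGV}, each $C^j$ norm of $p_t$ is bounded by a power of $1/t$. Hence also $|\hat f_t(\xi)| \leq C_j t^{-c_j}(1+|\xi|)^{-j}$. Take the geometric mean of these two bounds with weights $1-\vartheta$ and $\vartheta$, and choose $j$ large. This shows that every spatial derivative of $f_t$ is $O(t^{-C}e^{-(1-\vartheta)D^2/4t})$. Now choose $\vartheta$ small and cover $M$ by small balls. Time derivatives are converted into spatial ones by the heat equation.
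\end{proof}

\begin{proposition}[Localization] \label{PropLocal}
Let $p_t$ be a heat kernel of $L$ over any $M$, and let $0<r_1<d(x_0,\infty)$ and $0<r_2<d(y_0,\infty)$. Let $p_t'$ be the heat kernel of a Laplace type operator over a closed manifold $M'$. Suppose that the metrics, bundles and operators agree on a common open set $U \supset \bar B(x_0,r_1)\cup \bar B(y_0,r_2)$. Then for each $0<r<r_1+r_2$, there is a neighborhood of $(x_0,y_0)$ on which all derivatives of $p_t - p_t'$ in $t$, $x$ and $y$ are $O(e^{-r^2/4t})$, for $0<t\leq T$.
\end{proposition}

\begin{proof}
Put $u_t = p_t - p_t'$ on $U\times U$, and $u_t = 0$ for $t\leq 0$. Since $u_t\to0$ in the distributions as $t\to0$, this defines a distribution on $\R\times U\times U$ that solves both heat equations across $t=0$. In particular, it is annihilated by the parabolic operator $2\partial_t + L_x + L_y^\top$. By hypoellipticity, $u$ is smooth on $\R\times U\times U$.

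Choose $\chi_1,\chi_2\in C_c^\infty(U)$ equal to one near the first and the second ball, respectively. Apply Duhamel's formula on $M'$ to $\chi_1(x)u$ in the variable $x$. Then apply it in the variable $y$ to $\chi_2(y)[L,\chi_1]_x u$. For $(x,y)$ near $(x_0,y_0)$, the result is
\begin{equation*}
  u_t(x,y) = \int_{0<s'<s<t}\int_{M'\times M'} p'_{t-s}(x,z)\,F_{s'}(z,z')\,p'_{s-s'}(z',y)\,\dd z\,\dd z'\,\dd s'\,\dd s,
\end{equation*}
where $F = [L,\chi_1]_z[L^\top,\chi_2]_{z'}u$. This function is bounded for $s'\leq T$, and it is supported where $d(x_0,z)\geq r_1$ and $d(y_0,z')\geq r_2$. Pick positive $r_i'<r_i$ with $r_1'+r_2' = r$. By Lemma~\ref{LemGauss}, for $(x,y)$ close to $(x_0,y_0)$, every derivative of the integrand in $x$ and $y$ is bounded by
\begin{equation*}
  C\exp\Bigl(-\frac{r_1'^2}{4(t-s)} - \frac{r_2'^2}{4(s-s')}\Bigr) \leq Ce^{-r^2/4t}.
\end{equation*}
Time derivatives again follow from the heat equation.
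\end{proof}

Call a kernel {\em negligible} if, for some $c>0$, each of its derivatives in $t$, $x$ and $y$ is $O(e^{-c/t}\e_t(x,y))$. The proofs below show that negligible kernels do not affect our theorems. Granting this, we may assume that $M$ is closed, for the following reason.

It suffices to work near one admissible pair $(x_0,y_0)$. Choose $r_1$, $r_2$ as above with $r_1+r_2>d(x_0,y_0)$. Let $M'$ be the double of a compact smooth domain that contains both balls in its interior, and extend the data from a neighborhood of the balls to $M'$. By Prop.~\ref{PropLocal}, $p_t-p_t'$ is negligible near $(x_0,y_0)$. In either manifold, every curve with endpoints close to $x_0$ and $y_0$ and with length close to $d(x_0,y_0)$ stays in the two balls. Hence for some $r_0>0$, the two manifolds have, near $(x_0,y_0)$, the same distance function, the same geodesics with $\eps(\gamma)<r_0$, the same heat coefficients along these, and the same values of $\min\{\rho,r_0\}$ and $\min\{\sigma,r_0\}$. Since $\min\{\rho,r_0\}\asymp\rho$, and likewise for $\sigma$, the theorems for $M'$ imply those for $M$ (with $s_0\leq r_0^2$).

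\begin{remark}
For non-symmetric operators on non-compact manifolds, the localization of $x$-derivatives and of mixed derivatives was left open in \cite{NS1, NS2}. Prop.~\ref{PropLocal} provides it for admissible pairs in Riemannian manifolds. For general heat kernels, admissibility cannot be dropped. Indeed, the heat kernel of $\R/\mathbb{Z}$ restricts to a heat kernel of $M = (0,1)$. At the borderline pair $(\frac14,\frac34)$, we have $p_t/\e_t\to2$, while $\Phi_0=1$.
\end{remark}

\section{The Hinged Energy near the Cut Locus} \label{SecHinged}

From now on, $M$ is closed. The function $h_w$ from \eqref{Hinged} is non-negative, and its zeros are the midpoints of the minimizers from $x$ to $y$. The triangle inequality gives the well-known bound $h_w(z)\geq (d(x,z)-d(x,y)/2)^2$. Using polar coordinates about $x$, we obtain
\begin{equation} \label{Annulus}
  \vol\{h_w\leq s\}\leq C\sqrt{s} \qquad \text{for all } s>0.
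\end{equation}

The minimizing geodesics form a compact set, and their halves contain no cut points. Hence there are $\eps_0,\delta_0\in(0,1)$, with $2\delta_0$ less than the injectivity radius, such that the following holds.
\begin{enumerate}[(H1)]
\item If $h_w(z)\leq 4\eps_0$, and if $w'=(x',y')$ and $z'$ are within distance $2\delta_0$ of $w$ and $z$, then $(x',z')$ and $(z',y')$ lie in a fixed compact subset of $M\bowtie M$. So $H_{w'}(z')$ is smooth there, with uniformly bounded derivatives.
\item Both halves of a geodesic with $\eps(\gamma)\leq\eps_0$ are minimizing. The map $\gamma\mapsto z_\gamma := \gamma(\frac12)$ is a bijection from such geodesics between $x$ and $y$ to the critical points of $h_w$ in $\{h_w\leq\eps_0\}$, and $h_w(z_\gamma) = \eps(\gamma)$.
\end{enumerate}
For such a geodesic, let $Q = Q_\gamma$ be one half of the Hessian of $h_w$ at $z_\gamma$. Then $\|Q\|\leq C$. The largest eigenvalue of $Q$ is at least one, because $\ip{Q\dot\gamma}{\dot\gamma} = |\dot\gamma|^2$ (and $Q=\id$ if $\gamma$ is constant). By the second variation formula,
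\begin{equation*}
  4\ip{Qv}{v} = I(X,X).
\end{equation*}
Here $I$ is the index form, and $X$ is the field along $\gamma$ that is Jacobi on both halves and satisfies $X(0)=X(1)=0$, $X(\frac12)=v$.

\begin{lemma} \label{LemHessian}
If $\eps(\gamma)\leq\eps_0$ and $\sigma = \sigma(\gamma)>0$, then $Q_\gamma\geq c\sigma$.
\end{lemma}

\begin{proof}
Extend $X$ by zero to $[0,1+\sigma]$. On this interval, the index form is non-negative. Let $\xi$ be the left derivative of $X$ at $1$, extended to a parallel field, and put $Y(s) = (1-2|s-1|/\sigma)_+\,\xi$. Then $I(X,Y) = |\xi|^2$ and $I(Y,Y)\leq C_1|\xi|^2/\sigma$. Evaluating the index form on $X - \sigma Y/C_1$ gives $I(X,X)\geq\sigma|\xi|^2/C_1$. Finally $|v|\leq C|\xi|$, because $X$ is a Jacobi field on $[\frac12,1]$ that vanishes at $1$.
\end{proof}

For the rest of this section, let $w=(x,y)\in M\bowtie M$, with minimizer $\gamma$ and midpoint $z_0$. Write $h=h_w$ and $d = d(x,y)$. The next lemma is a quantitative form of the classical argument of cutting a corner. For nearby points, where $\rho \asymp 1$, a bound of this kind appears in \cite{CNO}.

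\begin{lemma} \label{LemGlobal}
For all $z\in M$, we have $h(z)\geq c\rho\, d(z,z_0)^2$.
\end{lemma}

\begin{proof}
We use the semiconcavity of the squared distance on a closed manifold (see e.g.\ \cite[Section~3]{CMS}). It says that there is a constant $C_0$ such that, whenever $u\in T_yM$ generates a minimizing geodesic,
\begin{equation*}
  d(\exp_y u,\exp_y\xi)^2\leq|u|^2-2\ip{u}{\xi}+C_0|\xi|^2 \qquad\text{for all }\xi\in T_yM.
\end{equation*}
Write $z=\exp_yu$ with such a $u$, and put $u_0=-\dot\gamma(1)/2$, so that $z_0=\exp_yu_0$. Let $y'=\gamma(1+\rho)$ and $q=\exp_y\xi$. Since $\gamma$ minimizes up to $y'$, the triangle and Cauchy-Schwarz inequalities give the first of the following estimates, and semiconcavity gives the second:
\begin{align*}
  (1+\rho)d^2 &\leq 2d(x,z)^2+2d(z,q)^2+\rho^{-1}d(q,y')^2\\
  &\leq 4h(z)+(1+\rho)d^2-4\ip{u-u_0}{\xi}+3C_0\rho^{-1}|\xi|^2 .
\end{align*}
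The choice $\xi = 2\rho(u-u_0)/3C_0$ yields $h(z)\geq\rho|u-u_0|^2/3C_0$. The claim follows, since $\exp_y$ is uniformly Lipschitz on bounded sets.
\end{proof}

Both lemmas can be reversed. We need this only in Section~\ref{SecOptimal}.

\begin{lemma} \label{LemConverse}
We have $\sigma\asymp\lambda_{\min}(Q)$ and $\rho\asymp\inf_{z\neq z_0}h(z)/d(z,z_0)^2$.
\end{lemma}

\begin{proof}
For $r \geq 0$ below a small fixed constant, put
\begin{equation*}
  F_r(z) := 2d(x,z)^2+\frac{d(z,\gamma(1+r))^2}{1/2+r}-(1+r)d^2 .
\end{equation*}
Then $F_0=4h$, and each $F_r$ vanishes at $z_0$ together with its gradient. Moreover, $F_r(z)$ is uniformly Lipschitz in $r$, and by (H1) it is smooth in $(r,z)$ for $d(z,z_0)\leq\delta_0$. Hence $|F_r-F_0|\leq Cr\,d(\cdot,z_0)^2$ on all of $M$.

If $r\leq c\inf h/d(\cdot,z_0)^2$, then $F_r\geq0$. Since $\min F_r = d(x,\gamma(1+r))^2/(1+r)-(1+r)d^2$, this means that $\gamma$ minimizes on $[0,1+r]$. If $r\leq c\lambda_{\min}(Q)$, then the Hessian of $F_r$ at $z_0$ is positive definite. So the index form on $[0,1+r]$ is positive definite as well, and there is no conjugate point. The opposite inequalities are Lemmas~\ref{LemHessian} and \ref{LemGlobal}.
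\end{proof}

\begin{lemma} \label{LemVolume}
For $z=\exp_{z_0}v$ with $|v|\leq\delta_0$, we have
\begin{equation} \label{QvsH}
  \ip{Qv}{v}\leq 2h(z)+Ch(z)^2/\rho^2 .
\end{equation}
Moreover, for all $s>0$,
\begin{equation} \label{VolumeBound}
  \vol\{h\leq s\}\leq C\,(\det Q)^{-1/2}\,s^{n/2}\bigl(1+s/\rho^2\bigr)^{\frac{n-1}{2}} .
\end{equation}
\end{lemma}

\begin{proof}
In normal coordinates, $h(v)=\ip{Qv}{v}+h_3(v)+O(|v|^4)$, where $h_3$ is a cubic form. From $h(2v)\geq0$ we get $h_3(v)\geq-\frac12\ip{Qv}{v}-C|v|^4$. Therefore $\ip{Qv}{v}\leq2h(v)+C|v|^4$, and \eqref{QvsH} follows from Lemma~\ref{LemGlobal}.

Let $e_1$ be a unit eigenvector for the largest eigenvalue of $Q$. On a ball about $v=0$ of small fixed radius, we have $\partial_{e_1}^2h\geq1$. By Lemma~\ref{LemGlobal}, there is $c_1>0$ such that $\{h\leq s\}$ lies in this ball whenever $s<c_1\rho$. In that case, since $h\geq0$, each line parallel to $e_1$ meets $\{h\leq s\}$ in an interval of length at most $\sqrt{8s}$. By \eqref{QvsH}, the projection of $\{h\leq s\}$ to $e_1^\perp$ lies in the ellipsoid $\ip{Qv}{v}\leq Cs(1+s/\rho^2)$. As $\|Q\|\leq C$, this proves \eqref{VolumeBound} for $s<c_1\rho$. For $s\geq c_1\rho$, the right hand side of \eqref{VolumeBound} is at least $c\sqrt s\,(s/\rho)^{n-1}\geq c\sqrt s$, and \eqref{Annulus} applies.
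\end{proof}

\section{Heat Kernel Asymptotics up to the Cut Locus} \label{SecUpTo}

We first write the heat kernel as a Laplace integral, following Molchanov \cite{Mol} (compare \cite{Nee, NS1}). Fix a smooth function $\psi(w,z)$ with values in $[0,1]$ that equals one where $h_w(z)\leq2\eps_0$ and vanishes where $h_w(z)\geq3\eps_0$. Put
\begin{equation*}
  a(t,w,z) := \psi(w,z)\,\frac{p_{t/2}(x,z)}{\e_{t/2}(x,z)}\,\frac{p_{t/2}(z,y)}{\e_{t/2}(z,y)} .
\end{equation*}
By (H1) and Thm.~\ref{ThmInput}, $a$ is smooth on $[0,T]\times M^3$. The semigroup property gives
\begin{equation} \label{Molchanov}
  p_t(w) = (2\pi t)^{-n}\int_M e^{-H_w(z)/t}\,a(t,w,z)\,\dd z+R_t(w),
\end{equation}
where $R_t(w) = \int_M(1-\psi)\,p_{t/2}(x,z)p_{t/2}(z,y)\,\dd z$ is negligible by Lemma~\ref{LemGauss}.

The next proposition evaluates the contribution of a single geodesic $\gamma$ to this integral. We write $w$ for the pair of endpoints of $\gamma$, and $\gamma_{w'}$ for its deformation with nearby endpoints $w'$. All derivatives are taken in $w'$ and then evaluated at $w'=w$.

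\begin{proposition} \label{PropOneGeodesic}
There is a constant $b\in(0,1)$ such that the following holds. Let $\gamma$ be a geodesic with $\sigma=\sigma(\gamma)>0$ and $\eps(\gamma)\leq\min\{\eps_0,\sigma^2\}$. Then there is a smooth function $\chi_\gamma:M\to[0,1]$ with these properties.
\begin{enumerate}[(i)]
\item The support of $\chi_\gamma$ lies in a component $W_\gamma$ of an open sublevel set of $h_w$. The only critical point in $W_\gamma$ is $z_\gamma$, and $\vol(W_\gamma)\geq c\sigma^n$. We have $\chi_\gamma=1$ on the component of $\{h_w<\eps(\gamma)+b\sigma^2\}$ that contains $z_\gamma$, and on $\{\exp_{z_\gamma}v\mid\ip{Qv}{v}\leq b\sigma^2\}$.
\item $\bigl|\nabla^N\{\tfrac14\ell(\gamma_{w'})^2-H_{w'}(z_\gamma)\}\bigr|\leq C\sigma^{2-3N/2}$.
\item $|\Phi_0(\gamma)|\asymp(\det Q)^{-1/2}\geq c$, and $|\nabla^N\Phi_j(\gamma_{w'})|\leq C|\Phi_0(\gamma)|\,\sigma^{-2j-3N/2}$.
\item The integral
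\begin{equation*}
  A_\gamma(t,w') := (\pi t)^{-n/2}\int_M e^{-(H_{w'}(z)-\ell(\gamma_{w'})^2/4)/t}\,\chi_\gamma(z)\,a(t,w',z)\,\dd z
\end{equation*}
satisfies, for $0<t\leq T$,
\begin{equation*}
  \Bigl|\partial_t^k\nabla^N\Bigl\{A_\gamma(t,w')-\sum_{j=0}^\nu t^j\frac{\Phi_j(\gamma_{w'})}{j!}\Bigr\}\Bigr|\leq C\,\frac{|\Phi_0(\gamma)|}{t^k\sigma^{3N/2}}\Bigl(\frac{t}{\sigma^2}\Bigr)^{\nu+1}.
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: Rescaling.} Put $\Lambda=\sigma Q^{-1/2}$. By Lemma~\ref{LemHessian}, $\|\Lambda\|\leq C\sigma^{1/2}$. Set
\begin{equation*}
  z(\zeta)=\exp_{z_\gamma}(\Lambda\zeta),\qquad w(\omega)=\exp_w(\sigma^{3/2}\omega),\qquad f(\omega,\zeta)=\frac{H_{w(\omega)}(z(\zeta))-H_{w(\omega)}(z_\gamma)}{\sigma^2}.
\end{equation*}
By (H1), $f$ is smooth for $|\omega|,|\zeta|\leq\delta_1$, with $\delta_1>0$ independent of $\gamma$. We claim that the functions $f$ form a bounded family in $C^\infty$.

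For $\alpha\neq0$, the chain rule gives
\begin{equation*}
  |\partial_\zeta^\alpha\partial_\omega^\beta f|\leq C\sigma^{|\alpha|/2+3|\beta|/2-2}.
\end{equation*}
This is bounded if $|\alpha|\geq4$ or $\beta\neq0$. Since $f(\omega,0)=0$, the derivatives with $\alpha=0$ and $\beta\neq0$ are then bounded too. It remains to control the Taylor polynomial of degree three of $f(0,\cdot)$. By the choice of $\Lambda$,
\begin{equation*}
  f(0,\zeta)=|\zeta|^2+f_3(\zeta)+O(|\zeta|^4),
\end{equation*}
where $f_3$ is a cubic form and the remainder is uniform. Because $h_w\geq0$, we have $f(0,\zeta)\geq-\eps(\gamma)/\sigma^2\geq-1$. Evaluating this at $\pm\zeta$ shows that $|f_3(\zeta)|\leq C$ for $|\zeta|=\delta_1$. This proves the claim, so Lemma~\ref{LemLaplace} applies to this family. Let $\delta$ and $f_*$ be as in that lemma.

{\em Step 2: The cutoff function.} On $|\zeta|\leq\delta$, the function $f(0,\cdot)$ is strictly convex and lies between $\frac12|\zeta|^2$ and $\frac32|\zeta|^2$. Hence
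\begin{equation*}
  W_\gamma:=\{z(\zeta)\mid|\zeta|<\delta,\ f(0,\zeta)<\delta^2/4\}
\end{equation*}
is a component of $\{h_w<\eps(\gamma)+\delta^2\sigma^2/4\}$. It has only one critical point, and it contains all $z(\zeta)$ with $|\zeta|\leq\delta/4$. Fix a bump function $\chi$ that is supported in $|\zeta|<\delta/4$ and equals one for $|\zeta|\leq\delta/8$. Define $\chi_\gamma(z(\zeta))=\chi(\zeta)$. Then (i) holds with $b=\delta^2/128$.

The critical point of $f(\omega,\cdot)$ corresponds to the midpoint of $\gamma_{w(\omega)}$. Therefore
\begin{equation*}
  \tfrac14\ell(\gamma_{w(\omega)})^2-H_{w(\omega)}(z_\gamma)=\sigma^2f_*(\omega),
\end{equation*}
which gives (ii). Here and below, we trivialize $\V$ by radial parallel transport. Covariant derivatives and coordinate derivatives then differ by terms of lower order with bounded coefficients, and these terms obey better bounds.

{\em Step 3: The expansion.} Let $\tau=t/\sigma^2$, and let $J$ be the Jacobian of $\exp_{z_\gamma}$. Changing variables, we get
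\begin{equation*}
  A_\gamma(t,w(\omega))=(\det Q)^{-1/2}(\pi\tau)^{-n/2}\int_{\R^n}e^{-(f(\omega,\zeta)-f_*(\omega))/\tau}g(\tau,\omega,\zeta)\,\dd\zeta,
\end{equation*}
where $g=\chi(\zeta)J(\Lambda\zeta)\,a(\sigma^2\tau,w(\omega),z(\zeta))$. For $t\leq T$, all derivatives of $g$ of order $k$ in $\tau$ are $O(\sigma^{2k})=O((1+\tau)^{-k})$. By Lemma~\ref{LemLaplace}, $A_\gamma$ is smooth up to $t=0$. Let $\Psi_j(w')$ be its $j$-th derivative in $t$ at $t=0$. The same lemma gives the estimates in (iii) and (iv), with $\Psi_j$ in place of $\Phi_j$ and $(\det Q)^{-1/2}$ in place of $|\Phi_0(\gamma)|$. It also gives
\begin{equation*}
  \Psi_0(w)=(\det Q)^{-1/2}\,\Phi_0(x,z_\gamma)\Phi_0(z_\gamma,y).
\end{equation*}
By (H1), the last two factors and their inverses are bounded. So $|\Psi_0(w)|\asymp(\det Q)^{-1/2}$.

{\em Step 4: The coefficients.} It remains to show that $\Psi_j(w')=\Phi_j(\gamma_{w'})$ near $w$. Suppose first that $w\in M\bowtie M$ and that $\gamma$ is the minimizer. For fixed $w'$ close to $w$, the function $h_{w'}$ is positive on the support of $1-\chi_\gamma$. By \eqref{Molchanov}, $p_t(w')/\e_t(w')-A_\gamma(t,w')$ is then exponentially small, and the claim follows from Thm.~\ref{ThmInput}.

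In general, $\Psi_j$ is determined by the germs at $(w,z_\gamma)$ of $H$ and of the Taylor coefficients of $a$ at $t=0$. So $\Psi_j$, like $\Phi_j$, depends only on the germs of the metric and of $L$ along $\gamma$. Pull these data back to a thin tube by the normal exponential map of a slight prolongation of $\gamma$. Since $\gamma$ has no conjugate points, the axis is shorter than every other path with the same endpoints in the tube, provided that the tube is thin enough. Embed the tube in a sphere and extend the data. Then enlarge the metric away from the axis, so that every such path that leaves the tube is longer than $\gamma$. In the resulting closed manifold, $\gamma$ is the only minimizer and has no conjugate points, so the first case applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmUpTo}]
Let $w\in M\bowtie M$, with minimizer $\gamma$ and midpoint $z_0$. Then $\eps(\gamma)=0$, so Prop.~\ref{PropOneGeodesic} applies. For $w'$ near $w$, we have $\ell(\gamma_{w'})=d(x',y')$, and \eqref{Molchanov} reads
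\begin{equation*}
  \frac{p_t}{\e_t}=A_\gamma+B+\frac{R_t}{\e_t},\qquad B(t,w'):=(\pi t)^{-n/2}\int_Me^{-h_{w'}(z)/t}\bigl(1-\chi_\gamma(z)\bigr)a(t,w',z)\,\dd z .
\end{equation*}
By Prop.~\ref{PropOneGeodesic}~(iv), the term $A_\gamma$ produces the expansion and the first error term in \eqref{MainEstimate}.

By (ii), the derivatives of $d(x',y')^2$ of order $N$ are $O(\sigma^{-3N/2})$. So every negligible kernel $R$ satisfies
\begin{equation*}
  |\partial_t^k\nabla^N(R_t/\e_t)|\leq C\sigma^{-3N/2}e^{-c/t}.
\end{equation*}
Since $|\Phi_0|\geq c$ and $\sigma\leq1$, this is absorbed by the first error term.

To estimate $B$, let $z$ lie in the support of its integrand, and write $h=h_w(z)$. By (i), either $d(z,z_0)\geq\delta_0$, or $z=\exp_{z_0}v$ with $|v|\leq\delta_0$ and $\ip{Qv}{v}\geq b\sigma^2$. In the first case, $h\geq c\rho$ by Lemma~\ref{LemGlobal}. In the second case, \eqref{QvsH} gives $h\geq c\min\{\sigma^2,\rho\sigma\}$. As $\rho\leq\sigma\leq1$, in both cases
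\begin{equation} \label{Gap}
  h\geq c_2\rho\sigma
\end{equation}
with a constant $c_2>0$. Now write
\begin{equation*}
  h_{w'}(z)=\bigl\{H_{w'}(z)-H_{w'}(z_0)\bigr\}-\bigl\{\tfrac14d(x',y')^2-H_{w'}(z_0)\bigr\}.
\end{equation*}
By (H1), all derivatives of the first bracket in $w'$ are $O(d(z,z_0))$. The second bracket is estimated by (ii). By Lemma~\ref{LemGlobal} and \eqref{Gap}, we have $d(z,z_0)\leq C\sqrt{h/\rho}\leq Ch/(\rho\sqrt\sigma)$ and $\sigma^{1/2}\leq Ch/(\rho\sqrt\sigma)$. Since $\rho\sqrt\sigma\leq\sigma^{3/2}\leq 1$, we obtain for $N\geq1$ that
\begin{equation*}
  |\nabla^Nh_{w'}(z)|\leq C\bigl(d(z,z_0)+\sigma^{2-3N/2}\bigr)\leq Ch\,(\rho\sqrt\sigma)^{-N}.
\end{equation*}
Powers of $h/t$ are bounded by $Ce^{h/2t}$. Therefore
\begin{equation*}
  |\partial_t^k\nabla^NB|\leq Ct^{-k}(\rho\sqrt\sigma)^{-N}\,t^{-n/2}\int_{\{h_w\geq c_2\rho\sigma\}}e^{-h_w(z)/2t}\,\dd z .
\end{equation*}
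For $s\geq c_2\rho\sigma$, we have $1+s/\rho^2\leq Cs/\rho^2$. By \eqref{VolumeBound} and (iii), the last integral is thus at most
\begin{equation*}
  \int_{c_2\rho\sigma}^\infty\vol\{h_w\leq s\}\,e^{-s/2t}\,\frac{\dd s}{2t}\leq C\,|\Phi_0(w)|\,t^{n/2}\Bigl(\frac{t}{\rho^2}\Bigr)^{\frac{n-1}{2}}e^{-c_2\rho\sigma/4t}.
\end{equation*}
This gives the second error term in \eqref{MainEstimate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorOneScale}]
Use $\sigma\geq\rho$ in \eqref{MainEstimate}, together with $e^{-c\rho^2/t}\leq C(t/\rho^2)^{\nu+1}$.
\end{proof}

\section{Heat Kernel Asymptotics across the Cut Locus} \label{SecAcross}

Prop.~\ref{PropOneGeodesic} does not require $\gamma$ to be minimizing, so it can be applied to several geodesics at once.

\begin{proof}[Proof of Thm.~\ref{ThmAcross}]
Take $s_0=\eps_0$ and $w=(x,y)$. Since $s\leq\kappa(w)$, every $\gamma\in G_s$ satisfies $\eps(\gamma)<s\leq\sigma(\gamma)^2$. Hence Prop.~\ref{PropOneGeodesic} applies to it.

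Two components of sublevel sets of $h_w$ are either disjoint or nested. Each $W_\gamma$ contains only the critical point $z_\gamma$, so the sets $W_\gamma$, $\gamma\in G_s$, are pairwise disjoint. Their volumes are at least $cs^{n/2}$, and therefore $G_s$ is finite. The function $\chi_0:=1-\sum_{\gamma\in G_s}\chi_\gamma$ takes values in $[0,1]$.

We claim that $\chi_0=0$ on $\{h_w<bs\}$. Let $V$ be a component of this set. The minimum of $h_w$ over $\overline V$ is attained in $V$. By (H2), it is attained at a point $z_\gamma$ with $\gamma\in G_s$. As $bs\leq\eps(\gamma)+b\sigma(\gamma)^2$, property (i) gives $\chi_\gamma=1$ on $V$, which proves the claim.

For $w'$ near $w$, formula \eqref{Molchanov} becomes
\begin{equation*}
  p_t(w')=\sum_{\gamma\in G_s}\e_t(\gamma_{w'})A_\gamma(t,w')+(2\pi t)^{-n}\int_Me^{-H_{w'}(z)/t}\chi_0(z)\,a(t,w',z)\,\dd z+R_t(w').
\end{equation*}
Since $\sqrt t\leq\sigma(\gamma)\leq1$, property (ii) shows that $|\nabla^N\ell(\gamma_{w'})^2|\leq Ct^{1-N}$ for $N\geq1$. Hence $|\partial_t^k\nabla^N\e_t(\gamma_{w'})|\leq Ct^{-2k-N}\e_t(\gamma)$. Together with (iv) and $\sigma(\gamma)^{-3/2}\leq t^{-1}$, this shows that the sum over $G_s$ produces the expansion and the first error term.

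The derivatives of $H$ are bounded on the support of $a$. So $\partial_t^k\nabla^N$ of the second term is bounded by
\begin{equation*}
  Ct^{-2k-N}\e_t(w)\,t^{-n/2}\int_{\{h_w\geq bs\}}e^{-h_w(z)/t}\,\dd z\leq Ct^{-2k-N}\e_t(w)\,t^{-\frac{n-1}{2}}e^{-bs/2t}.
\end{equation*}
Here we used that $\int_Me^{-h_w/2t}\,\dd z\leq C\sqrt t$, by \eqref{Annulus}. Since $s\leq1$, every negligible kernel obeys a bound of the same form.
\end{proof}

\section{Optimality of the Estimates} \label{SecOptimal}

Let $(x_0,y_0)$ be a cusp, with minimizer $\gamma_0$ and midpoint $z_0$. By Section~\ref{SecReduction}, we may assume that $M$ is closed. We use the versality of the standard unfolding of the singularity $A_3$ \cite[\S8]{AGV}. It provides coordinates $\zeta=(\zeta_1,\zeta')$ near $z_0$ that depend smoothly on $y$ near $y_0$, and smooth functions $\alpha(y)$, $\beta(y)$ that vanish at $y_0$, such that
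\begin{equation} \label{NormalForm}
  H_{(x_0,y)}=\zeta_1^4+\alpha\zeta_1^2+\beta\zeta_1+|\zeta'|^2+\mathrm{const}(y).
\end{equation}
Outside this chart, $h_{(x_0,y)}\geq c$ for $y$ close to $y_0$. Let $u$ be a global minimum point of the quartic polynomial in $\zeta_1$, and put
\begin{equation*}
  \mu:=\alpha+2u^2,\qquad\lambda:=\mu+4u^2 .
\end{equation*}
The equation for the critical point $u$ reads $\beta=-2\mu u$, and we find
\begin{equation*}
  h_{(x_0,y)}=\varphi(\zeta_1)+|\zeta'|^2,\qquad\varphi(s)=(s-u)^2\bigl((s+u)^2+\mu\bigr).
\end{equation*}
So $\mu\geq0$ and $\varphi''(u)=2\lambda$. For $(x_0,y)\in M\bowtie M$, Lemma~\ref{LemConverse} gives
\begin{equation} \label{RhoSigma}
  \rho\asymp\mu,\qquad\sigma\asymp\lambda .
\end{equation}

\begin{lemma} \label{LemCoordinates}
The differentials $d\alpha$ and $d\beta$ are linearly independent at $y_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemHessian}, $y_0$ is conjugate to $x_0$. So for $y=\gamma_0(1-r)$ with small $r>0$, we have $\sigma=r/(1-r)$. The midpoint moves smoothly with $r$, so $u=O(r)$. By \eqref{RhoSigma}, $\alpha+6u^2=\lambda\asymp r$. Hence $\alpha\asymp r$, while $\beta=-2\mu u=O(r^2)$. This shows that $d\alpha(\dot\gamma_0(1))\neq0$ and $d\beta(\dot\gamma_0(1))=0$.

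The mixed Hessian of $H$ in $z$ and $y$ is non-degenerate, because $(z_0,y_0)\in M\bowtie M$. Insert into it the vector $\partial_{\zeta_1}$, which lies in the kernel of the Hessian in $z$. By \eqref{NormalForm}, the result is $d\beta$. So $d\beta\neq0$.
\end{proof}

In particular, all small pairs $0<\mu\leq\lambda$ occur near a cusp.

\begin{proof}[Proof of Thm.~\ref{ThmOptimal}]
By \eqref{Molchanov}, we have, uniformly for $y$ near $y_0$,
\begin{equation} \label{CuspIntegral}
  \frac{p_t(x_0,y)}{\e_t(x_0,y)}=(\pi t)^{-n/2}\int_{\R^n}e^{-(\varphi(\zeta_1)+|\zeta'|^2)/t}\,\tilde a(t,y,\zeta)\,\dd\zeta+O(e^{-c/t}).
\end{equation}
Here $\tilde a$ is smooth and compactly supported in $\zeta$, and $A:=\tilde a(0,y_0,0)$ is invertible. The $\Phi_j(x_0,y)/j!$ are the coefficients of the Laplace expansion of this integral.

{\em Part (a).} Complete $\alpha,\beta$ to coordinates about $y_0$. Consider the points with $\alpha>0$ and $\beta=\alpha^{3/2}\eta$ at which the other coordinates vanish. For bounded $\eta$, we have $u=O(\sqrt\alpha)$, and hence $\rho\asymp\sigma\asymp\alpha$. Substitute $\zeta_1=\sqrt\alpha\,v$, $\zeta'=\alpha v'$ and $t=\alpha^2\tau$ in \eqref{CuspIntegral}. This produces a factor $\alpha^{-1/2}$. The new phase does not depend on $\alpha$, and the new amplitude tends to $A$ in $C^\infty_{\mathrm{loc}}$ as $\alpha\to0$. Therefore
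\begin{equation*}
  \alpha^{2j+1/2}\,\Phi_j(x_0,y)/j!\longrightarrow\phi_j(\eta)A\qquad\text{in }C^\infty_{\mathrm{loc}}(\R_\eta),
\end{equation*}
where $\sum_j\phi_j(\eta)\tau^j$ is the Laplace expansion of
\begin{equation*}
  (\pi\tau)^{-1/2}\int_\R e^{-(q_\eta(v)-\min q_\eta)/\tau}\,\dd v,\qquad q_\eta(v)=v^4+v^2+\eta v .
\end{equation*}
We have
\begin{equation*}
  \phi_j(0)=\frac{(-1)^j\,\Gamma(2j+\frac12)}{j!\sqrt\pi}\neq0 .
\end{equation*}
The substitution $v=\eta^{1/3}\tilde v$, $\tau=\eta^{4/3}\tilde\tau$ shows that $\phi_j(\eta)=O(\eta^{-(4j+1)/3})$ as $\eta\to\infty$. So $\phi_j$ is not a polynomial, and for each $m$ there is an $\eta$ with $\phi_j^{(m)}(\eta)\neq0$. Fix this $\eta$ and let $\alpha\to0$. Then $|\partial_\beta^m\Phi_j|\asymp\alpha^{-2j-1/2-3m/2}$ and $|\Phi_0|\asymp\alpha^{-1/2}$. By Prop.~\ref{PropOneGeodesic}~(iii), the derivatives of order less than $m$ are smaller by a factor $O(\alpha^{3/2})$. This proves (a).

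{\em Part (b).} As $(t,y)\to(0,y_0)$, the probability measure proportional to $e^{-(\varphi+|\zeta'|^2)/t}\dd\zeta$ concentrates at $\zeta=0$. Also $\Phi_0=(A+o(1))\lambda^{-1/2}$. Put $\tau=t/\lambda^2$, $\theta=\mu/\lambda\in(0,1]$ and $v_0=\frac12\sqrt{1-\theta}$. Rescaling $\zeta_1$ by $\pm\sqrt\lambda$ in \eqref{CuspIntegral}, we obtain
\begin{equation*}
  \Phi_0^{-1}\frac{p_t}{\e_t}=\bigl(\id+o(1)\bigr)P(\theta,\tau),\qquad P(\theta,\tau):=\frac{1}{\sqrt{\pi\tau}}\int_\R e^{-(v-v_0)^2((v+v_0)^2+\theta)/\tau}\,\dd v .
\end{equation*}
By \eqref{RhoSigma}, $t/\rho\sigma\asymp\tau/\theta$. So we must show that $\sup_{\tau\leq\tau_i}|P(\theta_i,\tau)-1|\to0$ if and only if $\tau_i/\theta_i\to0$. After passing to subsequences, we may assume that $\theta_i\to\theta_\infty$.

Suppose that $\theta_\infty>0$. Then $P(\theta_i,\tau)\to P(\theta_\infty,\tau)$ locally uniformly in $\tau\in[0,\infty)$, where $P(\theta,0):=1$. The limit is real analytic for $\tau>0$ and tends to zero as $\tau\to\infty$. Hence it is not identically one on any interval, and the equivalence follows.

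Suppose that $\theta_\infty=0$. For small $\theta$, the phase has two non-degenerate local minima, close to $\pm\frac12$. At both of them, its second derivative tends to $2$ as $\theta\to0$. The two minimal values are $0$ and $g=\theta+O(\theta^2)$. Therefore
\begin{equation*}
  P(\theta,\tau)=\bigl(1+o(1)\bigr)\bigl(1+e^{-g/\tau}\bigr)\qquad\text{as }(\theta,\tau)\to(0,0).
\end{equation*}
If $\tau_i/\theta_i\to0$, this tends to one, uniformly for $\tau\leq\tau_i$. If not, it fails to tend to one at $\tau=\min\{\tau_i,\theta_i\}$.
\end{proof}

\begin{example} \label{ExCusp}
Consider the complete metric $\dd u^2+(1+u^2)^{-1}\dd\theta^2$ on $\R^2$, with coordinates $(u,\theta)$. We show that $x_0=(0,0)$ and $y_0=(0,\pi)$ form a cusp. Let $0<\omega<\pi$. Along any path on $[0,1]$ with $u(0)=0$, we have
\begin{equation*}
  \frac{\dot\theta^2}{1+u^2}\geq2\omega\dot\theta-\omega^2(1+u^2),\qquad\int_0^1(\dot u^2-\omega^2u^2)\,\dd s\geq u(1)^2\omega\cot\omega .
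\end{equation*}
Hence $d(x_0,(u,\theta))^2\geq2\omega\theta-\omega^2+u^2\omega\cot\omega$. The same bound holds for $y_0$, with $\pi-\theta$ in place of $\theta$. Taking $\omega=\frac\pi2-\frac12\min\{u^2,1\}$, we get
\begin{equation*}
  H_{(x_0,y_0)}(u,\theta)\geq\tfrac14\pi^2+\tfrac14\min\{u^4,1\}.
\end{equation*}
So the segment of the axis $u=0$ is minimizing, and every midpoint has $u=0$. The two bounds with $\omega=\frac\pi2$ then force $\theta=\frac\pi2$, so the minimizer is unique. The curvature equals one along the axis, so $y_0$ is conjugate to $x_0$, and $Q$ has a one-dimensional kernel transverse to the axis. By the splitting lemma, $h=\tilde\varphi(\zeta_1)+\zeta_2^2$ in suitable coordinates, with $\tilde\varphi''(0)=0$ and $\tilde\varphi\geq c\zeta_1^4$. Thus $\tilde\varphi$ vanishes to order exactly four, and we have a cusp. Products with $\R^{n-2}$ give cusps in all dimensions, and the construction of Section~\ref{SecReduction} gives closed examples.
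\end{example}

\begin{example} \label{ExPower}
For $n\geq2$, the power $(n-1)/2$ in \eqref{MainEstimate} cannot be lowered. Write the round metric of $S^n$ in polar coordinates $(\phi,\vartheta)\in(0,\pi)\times S^{n-1}$, and add to it the term $\chi(\phi)V(\vartheta)\,\dd\phi^2$. Here $\chi\geq0$ is a bump function near $\pi/2$. The function $V\geq0$ vanishes on an open set $\Omega$ and has, in addition, a non-degenerate zero $\vartheta_0$.

The meridians over $\Omega$ and over $\vartheta_0$ still minimize between the poles $x_0$ and $y_0$. The meridian $\gamma$ over $\vartheta_0$ has no conjugate points. Indeed, the new term adds a non-negative form to the round index form, and this form is positive definite on the kernel of the latter. For $y=\gamma(1-r)$ with small $r>0$, we therefore have $\rho\asymp r$, $\sigma\asymp1$ and $|\Phi_j|\leq C_j$.

On the other hand, $h_{(x_0,y_0)}=(\phi-\pi/2)^2$ over $\Omega$, and $|h_{(x_0,y)}-h_{(x_0,y_0)}|\leq Cr$. So $h_{(x_0,y)}\leq Cr$ on a set of volume at least $c\sqrt r$. For the Laplace-Beltrami operator and $t=r$, formula \eqref{Molchanov} gives
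\begin{equation*}
  \frac{p_t(x_0,y)}{\e_t(x_0,y)}\geq ct^{-\frac{n-1}{2}}\asymp\Bigl(\frac{t}{\rho^2}\Bigr)^{\frac{n-1}{2}}e^{-c\rho\sigma/t}.
\end{equation*}
\end{example}

\appendix

\section{Laplace's method with uniform bounds}

The following form of Laplace's method is standard, and we include it in order to record the uniformity. The use of the Euclidean heat equation in the proof follows the appendix of \cite{Lud}.

\begin{lemma}[Uniform Laplace Expansion] \label{LemLaplace}
Consider a family of real functions $f(\omega,\zeta)$ on $\{|\omega|\leq\delta_1\}\times\{|\zeta|\leq\delta_1\}\subset\R^{2n}\times\R^n$ that is bounded in $C^\infty$ and satisfies $f(0,\zeta)=|\zeta|^2+O(|\zeta|^3)$. Then there is $\delta\in(0,1)$ such that the following holds for all members of the family.

We have $\id\leq\partial_\zeta^2f(0,\zeta)\leq3\,\id$ for $|\zeta|\leq\delta$. For small $\omega$, the function $f(\omega,\cdot)$ has a unique critical point in this ball. The critical value $f_*(\omega)$ is smooth, with uniformly bounded derivatives.

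Moreover, let $g(\tau,\omega,\zeta)$ be smooth for $0\leq\tau\leq\tau_1$ and supported in $|\zeta|\leq\delta/4$, with $|\partial_\tau^k\partial_{\omega,\zeta}^\alpha g|\leq C_{k,\alpha}(1+\tau)^{-k}$. Then
\begin{equation*}
  \mathcal I(\tau,\omega):=(\pi\tau)^{-n/2}\int_{\R^n}e^{-(f(\omega,\zeta)-f_*(\omega))/\tau}g(\tau,\omega,\zeta)\,\dd\zeta
\end{equation*}
extends smoothly to $\tau=0$, with $\mathcal I(0,0)=g(0,0,0)$. Its Taylor coefficients $\mathcal I_j(\omega)$ at $\tau=0$ depend only, and smoothly, on finitely many derivatives of $f$ and $g$ at the critical point and $\tau=0$. For small $\omega$ and $0<\tau\leq\tau_1$,
\begin{equation*}
  |\partial_\omega^\alpha\mathcal I_j|\leq C,\qquad\Bigl|\partial_\tau^k\partial_\omega^\alpha\Bigl\{\mathcal I-\sum_{j=0}^\nu\tau^j\mathcal I_j\Bigr\}\Bigr|\leq C\tau^{\nu+1-k},
\end{equation*}
where $C$ depends only on the indices, on the family and on the constants $C_{k,\alpha}$. In particular, it does not depend on $\tau_1$.
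\end{lemma}

\begin{proof}
The statements about the critical point $\zeta_*(\omega)$ follow from the implicit function theorem. Set
\begin{equation*}
  S:=\int_0^1(1-s)\,\partial_\zeta^2f\bigl(\omega,\zeta_*+s(\zeta-\zeta_*)\bigr)\,\dd s,\qquad\xi:=S^{1/2}(\zeta-\zeta_*).
\end{equation*}
Then $f-f_*=|\xi|^2$, and $\partial\xi/\partial\zeta=\id$ at the origin. So for $\delta$ and $\omega$ below uniform thresholds, $\zeta\mapsto\xi$ is a diffeomorphism of $\{|\zeta|<\delta\}$ onto its image, with uniform bounds on all derivatives in both directions. Hence
\begin{equation*}
  \mathcal I=E[\tilde g]:=(\pi\tau)^{-n/2}\int_{\R^n}e^{-|\xi|^2/\tau}\,\tilde g(\tau,\omega,\xi)\,\dd\xi,
\end{equation*}
where $\tilde g$ is compactly supported in $\xi$ and obeys bounds of the same form as $g$.

We have $|E[\tilde g]|\leq\sup|\tilde g|$, and $E[\tilde g]\to\tilde g(0,\omega,0)$ as $\tau\to0$. Integration by parts gives
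\begin{equation*}
  \partial_\tau^k\partial_\omega^\alpha E[\tilde g]=E\Bigl[\bigl(\partial_\tau+\tfrac14\textstyle\sum_i\partial_{\xi_i}^2\bigr)^k\partial_\omega^\alpha\tilde g\Bigr].
\end{equation*}
So all derivatives of $\mathcal I$ are uniformly bounded and have limits at $\tau=0$ of the stated kind. Taylor's theorem now gives the remainder estimate for $k\leq\nu+1$.

For $k>\nu+1$, the polynomial part drops out. The $k$-th derivative in $\tau$ of $(\pi\tau)^{-n/2}e^{-|\xi|^2/\tau}$ has $L^1$ norm $O(\tau^{-k})$, so the Leibniz rule gives $|\partial_\tau^k\partial_\omega^\alpha\mathcal I|\leq C\tau^{-k}$. Together with the uniform bound, this yields $|\partial_\tau^k\partial_\omega^\alpha\mathcal I|\leq C(1+\tau)^{-k}\leq C\tau^{\nu+1-k}$.
\end{proof}

\end{document}
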